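\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title[Fields of dimension one]{An elementary construction of fields of
dimension one, algebraic over a global or local field and not of type
$C_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Field of dimension $\le 1$, $C_1$-field, Henselian valuation,
division algebra\\
2020 MSC Classification: 11E76, 12J10 (primary), 16K50, 11S15
(secondary).}

\begin{abstract}
Let $(K,v)$ be a Henselian discrete valued field whose residue field is
quasifinite. By a theorem of Chipchakov, $K$ has a separable algebraic
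extension $E$ of dimension $\le 1$, no finite extension of which is of
type $C_1$. This paper gives a short proof, the same in all
characteristics, which uses neither local class field theory nor
Dirichlet's theorem. The field $E$ has value group $\ZZ[1/6]$, and for
every prime $p\ge 5$, each finite extension of $E$ carries a form of
degree $p$ in $2p$ variables with no nontrivial zero.
\end{abstract}

\maketitle

\section{\bf Introduction}

One writes $\dim(F)\le 1$, for a field $F$, if every algebraic extension
$F'$ of $F$ has trivial Brauer group $\Br(F')$. It is enough to check
this for finite extensions, since a central simple $F'$-algebra is
defined over a finite extension of $F$. A form over $F$ is
\emph{anisotropic} if it has no nontrivial zero over $F$, and $F$ is of
\emph{type $C_1$} if no anisotropic $F$-form has more variables than its
degree. Fields of type $C_1$ have dimension $\le 1$ (see \cite{S1},
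Ch.~II, 3.2). Ax \cite{Ax1,Ax2} showed that the converse fails in
characteristic zero; his first example is a quintic form in ten
variables.

Serre asked whether the converse holds for algebraic extensions of $\QQ$
(\cite{S1}, Ch.~II, 3.3). Chipchakov \cite{Ch1} proved that it does not,
by carrying Ax's construction over to algebraic extensions of a Henselian
discrete valued field with quasifinite residue field (see also
\cite{Ch2,ChP} for later work). His proof has two parts. In the first,
the Brauer groups are controlled through the invariants of local class
field theory, with a passage to completions and a separate study of
inseparable extensions. In the second, the degrees of the forms are
selected by an induction based on Dirichlet's theorem and the Chinese
Remainder Theorem.

The present paper replaces both parts. The Brauer groups vanish because a
certain automorphism has order dividing two coprime integers. The forms
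of all the required degrees come from one quadratic and one cubic binary
form, through the equality $p=2+\dots+2+3$.

\section{\bf Statements of the main results}

A field $k$ is \emph{quasifinite} if it is perfect and its absolute
Galois group $\mathcal G_k$ is isomorphic to
$\widehat{\ZZ}=\prod_\ell\ZZ_\ell$. As in \cite{Ch1}, ``HDV'' stands for
``Henselian discrete valued''. We prove the two main theorems of that
paper, the second in a more explicit form.

\begin{theo}\label{theo2.1}
Let $q$ be a prime number. Some algebraic extension $E$ of $\QQ$ has a
Henselian valuation of residual characteristic $q$, satisfies
$\dim(E)\le 1$, and has no finite extension of type $C_1$.
\end{theo}

\begin{theo}\label{theo2.2}
Every {\rm HDV}-field $(K,v)$ with quasifinite residue field has an
extension $E$ in its separable closure $K_{\rm sep}$ such that:

{\rm (a)} $\dim(E)\le 1$;

{\rm (b)} For each finite extension $F$ of $E$, including $F=E$, and each
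prime $p\ge 5$, there is an anisotropic $F$-form of degree $p$ which
depends essentially on exactly $2p$ variables. In particular, $F$ is not
of type $C_1$.
\end{theo}

Theorem~2.2 of \cite{Ch1} requires anisotropic $E$-forms of strictly
increasing prime degrees $p_n$, depending essentially on $p_nk_n$
variables, where $2\le k_n\le (p_n-1)/2$. Part (b) provides them, with
$k_n=2$ and $p_n$ running through all primes $\ge5$. Forms with $k_n$
unbounded are given in Proposition~\ref{prop4.3}.

To obtain Theorem~\ref{theo2.1}, apply Theorem~\ref{theo2.2} to the
Henselization of $\QQ$ at $q$. This is an HDV-field algebraic over $\QQ$
with residue field $\mathbb F_q$, and its valuation extends to a
Henselian valuation of $E$. In the same way, $\QQ$ may be replaced by any
global field with a chosen finite place.

For a valued field or division ring $(D,v)$, we denote by $O_v(D)$,
$v(D)$ and $\widehat D$ its valuation ring, value group and residue
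division ring; $\hat x$ is the residue of $x\in O_v(D)$. From now on,
$(K,v)$ is an HDV-field with $\widehat K$ quasifinite and $v(K)=\ZZ$, and
$\pi\in K$ has value $1$.

Section~3 lists the standard facts we use and proves a criterion for a
Brauer group to vanish. Section~4 constructs the field and the forms.

\section{\bf Preliminaries and a criterion for the triviality of the
Brauer group}

The proof relies on the following textbook facts.

\medskip\noindent
(3.1) (a) The valuation $v$ extends uniquely to a $\QQ$-valued valuation
on any algebraic extension $F$ of $K$, and on any finite-dimensional
division $F$-algebra $D$. Moreover,
$[v(D):v(F)]\,[\widehat D:\widehat F]\le[D:F]$ (\cite{TW}, Ch.~1).

(b) Each algebraic extension of $\widehat K$ is the residue field of an
extension $U$ of $K$ in $K_{\rm sep}$ with $v(U)=\ZZ$ (\cite{TW},
Theorem~A.23).

(c) Over an HDV-field, an Eisenstein polynomial of degree $m$ is
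irreducible. A root of it is a uniformizer of the extension it generates,
which has ramification index $m$ and the same residue field (\cite{S2},
Ch.~I, \S6).

(d) Algebraic extensions of a quasifinite field have trivial Brauer group
(\cite{S2}, Ch.~XIII, \S2). For a finite field, this is Wedderburn's
theorem.
\setcounter{equation}{1}

\medskip
By (a) and (d), the residue ring $\widehat D$ is always a field. It is a
finite Galois extension of $\widehat F$, because $\widehat K$ is perfect
and $\mathcal G_{\widehat K}$ is abelian. Conjugation by a nonzero
element of $D$ induces an element of
$\mathcal G(\widehat D/\widehat F)$. This action is a standard tool (see
\cite{JW}).

The first lemma combines two classical devices: the substitution
$x\mapsto x+\Pi$, used to show that rings of integers are monogenic
(\cite{S2}, Ch.~III, \S6), and the expansion in powers of a uniformizer,
used to find unramified splitting fields (\cite{S2}, Ch.~XII, \S2).

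\begin{lemm}\label{lemm3.1}
Let $\Delta$ be a finite-dimensional division $K$-algebra, and let $\Pi$
be a uniformizer of $\Delta$. If conjugation by $\Pi$ induces the
identity on $\widehat\Delta$, then $\Delta$ is commutative.
\end{lemm}

\begin{proof}
Put $O=O_v(\Delta)$ and $M=\Pi O=O\Pi$. As $\widehat K$ is perfect,
$\widehat\Delta=\widehat K(\hat x)$ for some $x\in O$, and the minimal
polynomial of $\hat x$ is separable. Lift this polynomial to
$h\in O_v(K)[X]$. Then $h(x)\in M$ and $h'(x)$ is a unit. The hypothesis
gives $\Pi x\equiv x\Pi \pmod{M^2}$, so Taylor's formula applies in
$O/M^2$:
\[
h(x+\Pi)\equiv h(x)+h'(x)\Pi \pmod{M^2}.
\]
Hence $h(x)$ and $h(x+\Pi)$ both lie in $M$ but do not both lie in $M^2$.
Replacing $x$ by $x+\Pi$ if necessary, we may assume that $h(x)$ is a
uniformizer.

The commutative ring $A=O_v(K)[x]$ contains $h(x)$ and maps onto
$\widehat\Delta$. Thus $O=A+h(x)O$, and by iteration $O=A+M^n$ for every
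$n\in\NN$. It follows that $ab-ba\in\bigcap_n M^n=\{0\}$ for all
$a,b\in O$. Since $\Delta=KO$, the lemma is proved.
\end{proof}

The next criterion also follows from \cite{Ch1}, Lemma~3.5; here it is
proved directly.

\begin{lemm}\label{lemm3.2}
Let $F/K$ be an algebraic extension. Suppose that $v(F)=mv(F)$ whenever
$m$ is the degree of a finite extension of $\widehat F$. Then
$\Br(F)=\{0\}$.
\end{lemm}

\begin{proof}
Let $D$ be a finite-dimensional central division $F$-algebra. Choose an
$F$-basis of $D$ containing $1$. Its structure constants lie in a finite
extension $L$ of $K$ in $F$. The $L$-span $\Delta$ of the basis is a
finite-dimensional $K$-algebra without zero divisors, hence a division
ring, and $D=F\Delta$. By (3.1)~(a), $v(\Delta)$ is cyclic. Let $\Pi$ be
a uniformizer of $\Delta$, and let $\sigma$ be the automorphism of
$\widehat D$ induced by conjugation by $\Pi$.

Put $m=[\widehat D:\widehat F]$, and let $r$ be the least positive
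integer with $rv(\Pi)\in v(F)$. Clearly, $\sigma^m=1$. Also
$\sigma^r=1$, because $\Pi^r$ is the product of a central element and a
unit, and units act trivially on the commutative ring $\widehat D$. If a
prime $\ell$ divided both $m$ and $r$, then $rv(\Pi)$ would lie in
$v(F)=\ell v(F)$, giving $(r/\ell)v(\Pi)\in v(F)$, contrary to the choice
of $r$. So $m$ and $r$ are coprime, and $\sigma=1$. As
$\widehat\Delta\subseteq\widehat D$, Lemma~\ref{lemm3.1} shows that
$\Delta$ is commutative. Therefore $D=F\Delta$ is commutative, that is,
$D=F$.
\end{proof}

\section{\bf Proof of Theorem \ref{theo2.2}}

Following \cite{Ax1} and \cite{Ch1}, Lemma~4.1, we prescribe the value
group and the residue field of $E$. Trinomials take the place of the
radicals used there, which keeps $E/K$ separable in every characteristic.
The theorem needs only the case $S=\{2,3\}$ of the following lemma.

\begin{lemm}\label{lemm4.1}
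Let $S$ be a nonempty set of primes, and put $R=\ZZ[1/\ell:\ell\in S]$.
There is an extension $E$ of $K$ in $K_{\rm sep}$ such that
$\dim(E)\le1$ and every finite extension $F$ of $E$ satisfies
\begin{equation}\label{eq4.1}
\mathcal G_{\widehat F}\cong\prod_{\ell\in S}\ZZ_\ell
\quad\text{and}\quad v(F)=e^{-1}R,\quad\text{where } e=[v(F):v(E)].
\end{equation}
\end{lemm}

\begin{proof}
By (3.1)~(b), there is an extension $U_0$ of $K$ in $K_{\rm sep}$ with
$v(U_0)=\ZZ$, whose residue field is the fixed field of the factor
$\prod_{\ell\in S}\ZZ_\ell$ of $\mathcal G_{\widehat K}$. Let
$m_1,m_2,\dots$ be a sequence in $S$ in which each element of $S$ occurs
infinitely often. Starting from $\pi_0=\pi$, put $U_n=U_{n-1}(\pi_n)$,
where $\pi_n$ is a root of
\[
X^{m_n}+\pi_{n-1}X+\pi_{n-1}.
\]
By induction and (3.1)~(c), this is an Eisenstein polynomial over
$U_{n-1}$. Being irreducible with nonzero derivative, it is separable.
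Hence $E=\bigcup_n U_n$ lies in $K_{\rm sep}$, and (3.1)~(c) gives
$\widehat E=\widehat U_0$ and $v(E)=R$.

Let $F/E$ be finite. Then $\mathcal G_{\widehat F}$ is an open subgroup
of $\prod_{\ell\in S}\ZZ_\ell$, so it is isomorphic to that group. Also
$R\subseteq v(F)\subseteq e^{-1}R$ and $[e^{-1}R:R]=|R/eR|\le e$, whence
$v(F)=e^{-1}R$. This proves \eqref{eq4.1}. It follows that the degree $m$
of any finite extension of $\widehat F$ is a product of primes from $S$,
so that $v(F)=mv(F)$. By Lemma~\ref{lemm3.2}, $\Br(F)=\{0\}$. Thus
$\dim(E)\le1$.
\end{proof}

The forms are built by the classical method, used also in \cite{Ax1} and
\cite{Ch1}.

\begin{lemm}\label{lemm4.2}
Let $(F,v)$ be a valued field, $p$ a prime, and $t\in F^*$ an element
with $v(t)\notin pv(F)$. Let $g$ be a form of degree $p$ in $k$ variables
over $O_v(F)$ whose reduction is anisotropic over $\widehat F$. Then
\[
f=\sum_{j=0}^{p-1}t^j\,g(X_{j,1},\dots,X_{j,k})
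\]
is anisotropic over $F$ and depends essentially on all its $pk$
variables.
\end{lemm}

\begin{proof}
Let $x\in F^k$ be nonzero. Dividing $x$ by a coordinate of least value
gives a vector with nonzero reduction, at which the value of $g$ is a
unit. So $g(x)\neq0$ and $v(g(x))\in pv(F)$. At a nonzero point of
$F^{pk}$, therefore, some summand of $f$ is nonzero, and the values of
the nonzero summands lie in distinct cosets $jv(t)+pv(F)$. Exactly one
summand has least value, so the sum is nonzero.

If an invertible linear substitution removed a variable from $f$, the
corresponding basis vector would be a nontrivial zero. This proves the
last assertion.
\end{proof}

\noindent{\it Proof of Theorem \ref{theo2.2}.}
Take $E$ from Lemma~\ref{lemm4.1} with $S=\{2,3\}$; then (a) holds. Let
$F/E$ be finite and let $p\ge5$ be prime. By \eqref{eq4.1},
$v(F)\cong\ZZ[1/6]$, so there is $t\in F^*$ with $v(t)\notin pv(F)$.
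Again by \eqref{eq4.1}, there are irreducible polynomials of degrees $2$
and $3$ over $\widehat F$. Homogenize them and lift the coefficients.
This gives binary forms $Q$ and $C$ over $O_v(F)$, of degrees $2$ and
$3$, with anisotropic reductions. The binary form $Q^{(p-3)/2}C$ has
degree $p$, and its reduction is anisotropic too. By
Lemma~\ref{lemm4.2},
\[
\sum_{j=0}^{p-1}t^j\,Q(X_j,Y_j)^{(p-3)/2}\,C(X_j,Y_j)
\]
is a form as required in (b). \qed

\medskip
For $p=5$, this form has the shape of Ax's quintic (compare \cite{Ch1},
Corollary~4.3). The other degrees are reached by allowing a factor to be
repeated. The same device recovers Proposition~4.6 of \cite{Ch1}, which
is proved there by means of Vinogradov's three primes theorem.

\begin{prop}\label{prop4.3}
There exist odd primes $k_1<p_1<k_2<p_2<\cdots$ with $k_n<p_n/3$, an
extension $E$ of $K$ in $K_{\rm sep}$ with $\dim(E)\le1$, and $E$-forms
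$f_n$ of degree $p_n$ in $p_nk_n$ variables, such that $f_n$ is
anisotropic over every extension of $E$ of degree less than $k_n$. In
particular, all the $f_n$ are anisotropic over $E$, and all but finitely
many of them remain so over any given finite extension.
\end{prop}

\begin{proof}
Choose odd primes $k_n,s_n,p_n$ successively, so that $k_n<s_n$ and
$k_ns_n<p_n<k_{n+1}$. Let $E$ be given by Lemma~\ref{lemm4.1} for
$S=\{k_n,s_n:n\in\NN\}$, and note that no $p_n$ lies in $S$. Fix $n$.
Since $p_n>k_ns_n$, we may write $p_n=ak_n+bs_n$ with integers
$a,b\ge0$. Let $N$ and $N'$ be the norm forms of the extensions of
$\widehat E$ of degrees $k_n$ and $s_n$, the latter restricted to a
subspace of dimension $k_n$. Lift $N^a(N')^b$ to a form $g$ of degree
$p_n$ in $k_n$ variables over $O_v(E)$, and define $f_n$ as in
Lemma~\ref{lemm4.2}, with $t=\pi$.

Suppose that $[F:E]<k_n$. By (3.1)~(a), both $[\widehat F:\widehat E]$
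and $e=[v(F):v(E)]$ are less than $k_n$, hence prime to $k_ns_np_n$. The
two extensions of $\widehat E$ are therefore linearly disjoint from
$\widehat F$, so $N$ and $N'$ stay anisotropic over $\widehat F$.
Moreover, $v(\pi)=1\notin p_ne^{-1}R=p_nv(F)$. Now
Lemma~\ref{lemm4.2} applies over $F$.
\end{proof}

\begin{rema}\label{rema4.4}
Like the construction of \cite{Ch1}, the one given here requires at least
two primes in $S$. By \cite{Ch2}, Theorem~2.1, a Galois extension of a
local field which has dimension $\le1$ cannot have a residue field of
this kind. So the method does not decide whether such Galois extensions
are of type $C_1$.
\end{rema}

\begin{thebibliography}{9}

\bibitem{Ax1} J. Ax, \emph{A field of cohomological dimension $1$ which
is not $C_1$}, Bull. Amer. Math. Soc. {\bf 71} (1965), 717.

\bibitem{Ax2} J. Ax, \emph{Proof of some conjectures on cohomological
dimension}, Proc. Amer. Math. Soc. {\bf 16} (1965), 1214--1221.

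\bibitem{Ch1} I.D. Chipchakov, \emph{Fields of dimension one algebraic
over a global or local field need not be of type $C_1$}, J. Number Theory
{\bf 235} (2022), 484--501; arXiv:1905.06701.

\bibitem{Ch2} I.D. Chipchakov, \emph{On fields of dimension one that are
Galois extensions of a global or local field}, arXiv:2011.11135.

\bibitem{ChP} I.D. Chipchakov, B. Paunov, \emph{Quasifinite fields of
prescribed characteristic and Diophantine dimension}, arXiv:2303.04112.

\bibitem{JW} B. Jacob, A.R. Wadsworth, \emph{Division algebras over
Henselian fields}, J. Algebra {\bf 128} (1990), 126--179.

\bibitem{S1} J.-P. Serre, \emph{Galois Cohomology}, Springer, Berlin,
1997.

\bibitem{S2} J.-P. Serre, \emph{Local Fields}, Graduate Texts in
Mathematics {\bf 67}, Springer, New York, 1979.

\bibitem{TW} J.-P. Tignol, A.R. Wadsworth, \emph{Value Functions on
Simple Algebras, and Associated Graded Rings}, Springer Monographs in
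Mathematics, Springer, Cham, 2015.

\end{thebibliography}
\end{document}
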